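# The Oka principle with interpolation, by approximation near the diagonal

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results.

This paper concerns the Oka principle for sections of a holomorphic submersion over a Stein manifold, with parameters, approximation, and interpolation on a subvariety. The principle goes back to Grauert [Gra] and Cartan [Car]. For submersions with sprays it was announced by Gromov [Gro] and proved by Forstnerič and Prezelj ([FP3], theorem 1.4), on the basis of their papers [FP1] and [FP2]. We give a simpler proof of their theorem, in which the homotopy principle is read off from one approximation theorem of Runge type (theorem 5.2).

For a holomorphic submersion $h\colon Z\to X$ we write $Z_x=h^{-1}(x)$ and $VT_z=\ker dh_z$.

**Definition 1** (Gromov). A *spray* over an open set $W\subset X$ consists of a holomorphic vector bundle $E$ on $h^{-1}(W)$ and a holomorphic map $s\colon E\to h^{-1}(W)$ such that each restriction $s|_{E_z}$ has values in $Z_{h(z)}$, sends $0$ to $z$, and has a surjective differential $E_z\to VT_z$ at $0$.

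**Definition 2.** Let $P$ be a compact Hausdorff space. A *$P$-section* is a continuous map $f\colon X\times P\to Z$ with $f(x,p)\in Z_x$. It is *holomorphic* on an open set or on a subvariety of $X$ if every $f_p=f(\cdot,p)$ is. A *homotopy* of $P$-sections is a $P\times[0,1]$-section.

**1.1 Theorem.** *Let $h\colon Z\to X$ be a holomorphic submersion onto a Stein manifold, $X_0\subset X$ a closed complex subvariety, and $K\subset X$ a compact $\mathcal O(X)$-convex set. Suppose that every point of $X\setminus(K\cup X_0)$ has a neighborhood over which there is a spray. Let $P$ be a compact Hausdorff space and $P_0\subset P$ a closed subset. Let $a$ be a $P$-section which is holomorphic on $X_0$ and on an open set $U\supset K$, with $a_p$ holomorphic on $X$ for $p\in P_0$.*

*Then, for any metric $d$ defining the topology of $Z$ and any $\epsilon>0$, there are an open set $U'$ with $K\subset U'\subset U$ and a homotopy of $P$-sections $f_t$ with $f_0=a$ such that*

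(i) *$f_1$ is holomorphic on $X$;*

(ii) *$f_t=a$ on $(X_0\times P)\cup(X\times P_0)$ for all $t$;*

(iii) *every $f_t$ is holomorphic on $U'$, and $d(f_t,a)<\epsilon$ on $K\times P$.*

*If $a$ is holomorphic on an open set $V\supset K\cup X_0$ and $k\in\mathbb Z_+$ is given, one can also arrange that*

(iv) *all $f_t$ are holomorphic on one neighborhood of $K\cup X_0$ and have the same $k$-jets as $a$ at the points of $X_0$.*

This contains all of theorem 1.4 in [FP3], and therefore also theorem 1.1 there. The hypotheses are slightly weaker, since $P_0$ is any closed set and no spray is required over $X_0$. We do not treat the extension to singular bases sketched in sect. 7 of that paper.

For submersions that are not locally trivial, the proofs known to us follow the scheme of [Gro] and [FP2]; see [Fo2], chapter 6. One covers $X$ by a Cartan string, replaces the section by a complex of local holomorphic sections and higher homotopies, and merges these by an induction on prisms. Studer [Stu] streamlined this scheme into a theorem about sheaves, and Kusakabe's generalization [Kus] also relies on it. For fiber bundles there is another route, through Morse theory and approximation on totally real handles ([Fo2], chapter 5). The proof below needs no Cartan strings, complexes, prisms or Morse theory. It also needs no sup-norm estimates for $\bar\partial$ and no gluing on unbounded sets.

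Here is the idea, for one section $f$ and no side conditions. Embed $X$ in $\mathbb C^N$, take a compact holomorphically convex set $L\subset X$, and let $Y\supset L$ be a closed ball centered at $0$. Local holomorphic approximations to $f$ give a map $F(x,y)\in Z_x$ near the diagonal $\{x=y\}$ of $L\times Y$, holomorphic in $x$ and continuous in $y$, with $F(x,x)$ close to $f(x)$. Suppose that we can replace $F$ by an approximation of the same kind defined on all of $L\times Y$. Then the problem is solved over $L$, because the homotopy
$$t\mapsto F(x,(1-t)x)$$
ends at the holomorphic section $F(x,0)$.

We enlarge the domain of $F$ by one small cap at a time, keeping it convex in $y$. To attach a cap lying over a small neighborhood of $b\in L$, one needs a holomorphic homotopy on the overlap from $F$ to a section that extends over the cap. Complexes and prisms serve to produce such homotopies. Here we simply *slide $y$ to $b$*. The section $F(x,b)$ is defined over the whole cap, since $(x,b)$ is near the diagonal.

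Families of local solutions indexed by a base point are familiar from Gromov's theory of flexible sheaves ([PDR], sect. 2.2). We have not seen them combined with convexity in the parameter in this way. The analytic tools of sect. 2–4 are versions of known ones. We credit them where they appear, and we prove them from the classical results listed in sect. 2. The new argument is in sect. 5, and theorem 1.1 is deduced in sect. 6.

## 2. Tubes and local approximation.

From now on $X$ is a Stein manifold, $h\colon Z\to X$ is a holomorphic submersion (not necessarily onto), and $Q$ is a compact Hausdorff space. We take the metric $d$ to be complete; this is harmless since $a(K\times P)$ is compact. The open Euclidean ball of radius $r$ about $0$ is denoted by $\mathbb B_r$. We use the following results without proof.

**(C)** The basic theory of Stein manifolds ([GuR], [Hör]): the embedding theorem, Cartan's theorems A and B, the Fréchet topology on sections of coherent sheaves, and the Oka–Weil theorem for coherent sheaves. In particular, on a Stein manifold every holomorphic vector bundle is spanned by finitely many sections, and short exact sequences of bundles split. A compact $\mathcal O(X)$-convex set has a basis of Stein neighborhoods.

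**(S)** Siu's theorem [Siu]: a closed Stein subvariety of a complex manifold has an open Stein neighborhood.

**(M)** Two standard cases of Michael's selection theorem ([Mi1], [Mi2]). A continuous linear surjection of Fréchet spaces has a continuous right inverse $\sigma$, not necessarily linear, with $\sigma(0)=0$. A continuous map from a closed subset of $Q$ to a Fréchet space extends continuously to $Q$.

A map on an open subset of $M\times Q$, where $M$ is a complex manifold, is called *holomorphic* if it is continuous and is holomorphic for each fixed $q\in Q$. The inverse function theorem holds for such maps, since their derivatives are continuous by the Cauchy estimates. A *section* is a continuous map with $F(x,q)\in Z_x$, and its *graph* over $A\subset X\times Q$ is the set of points $(F(x,q),q)$ with $(x,q)\in A$. "Near $A$" means on an open neighborhood of $A$.

Let $A\subset M\times Q$ be compact, with slices $A_q\subset M$. An open set $W\supset A_{q_0}$ contains $A_q$ for all $q$ in some neighborhood $Q'$ of $q_0$. Suppose that for each $q_0$ we have a holomorphic map on such a set $W\times Q'$, with values in a given vector space or bundle. Choose finitely many of these maps $v_i$, on sets $W_i\times Q_i$, and a partition of unity $\{\chi_i\}$ subordinate to $\{Q_i\}$. Then $\sum\chi_i(q)v_i$ is holomorphic on the open neighborhood
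$$\{(x,q): x\in W_i \text{ whenever } q\in\operatorname{supp}\chi_i\}$$
of $A$, and it inherits any convex condition that the $v_i$ satisfy for each $q$. We call this *patching in $q$*.

A compact set $A\subset X\times Q$ is *holomorphically convex* if all its slices are $\mathcal O(X)$-convex. Any point outside such a set is separated from it by a function $\chi(q)\varphi(x)$, with $\chi$ continuous and $\varphi\in\mathcal O(X)$. Hence $A$ has arbitrarily small holomorphically convex neighborhoods.

If $K\subset L$ are $\mathcal O(X)$-convex and $X'$ is a closed subvariety, then $K\cup(X'\cap L)$ is $\mathcal O(X)$-convex. Indeed, a point $x\in L\setminus(K\cup X')$ is separated from it by $g\varphi^m$ for large $m$, where $g|_{X'}=0$, $g(x)=\varphi(x)=1$, and $|\varphi|<1$ on $K$.

The first lemma is contained in theorem 2.1 of [Fo1]. We derive it directly from (S).

**2.1 Lemma.** *Let $K\subset X$ be compact and $\mathcal O(X)$-convex, and let $X'\subset X$ be a closed subvariety. If a section $f$ is holomorphic near $K$ and on $X'$, then $f(K\cup X')$ has an open Stein neighborhood in $Z$.*

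*Proof.* Let $W$ be a Stein neighborhood of $K$ on which $f$ is holomorphic, and let $\varphi\colon W\to\mathbb C^m$ be a proper holomorphic map. The union of the graph of $\varphi$ with $X'\times\mathbb C^m$ is a closed subvariety of $X\times\mathbb C^m$, hence Stein. The map $(x,w)\mapsto(f(x),w)$ takes it biholomorphically onto a closed subvariety of $Z\times\mathbb C^m$, which has a Stein neighborhood $\Omega$ by (S).

Let $\tilde\varphi\in\mathcal O(X)^m$ be close to $\varphi$ on $K$. The open set $\{z:(z,\tilde\varphi(h(z)))\in\Omega\}$ contains $f(K\cup X')$. It is Stein because it is biholomorphic to a closed submanifold of $\Omega$. ♠

Next comes the fiberwise Docquier–Grauert retraction (compare the proof of proposition 1.3 in [FP3]), with parameters.

**2.2 Lemma.** *Let $S\subset Z\times Q$ be a compact set each of whose slices has a Stein neighborhood. There are holomorphic maps*
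$$\iota(z,q)\in\mathbb C^n,\qquad \pi(x,w,q)\in Z_x,\qquad \theta(z,w,q)\in\mathbb C^n,$$
*defined near the points with $(z,q)\in S$, $x=h(z)$, $w=\iota(z,q)$, which satisfy there, with $x$ and $q$ suppressed,*
$$\pi(\iota(z))=z,\qquad \pi(\theta(z,w))=z,\qquad \theta(\pi(w),w)=w. \tag{2.1}$$

We call these maps a *tube* around $S$.

*Proof.* Choose finitely many Stein open sets $\Omega_i\subset Z$ and continuous functions $\chi_i\ge0$ on $Q$ such that $\sum\chi_i^2=1$ and $S_q\subset\Omega_i$ for $q\in\operatorname{supp}\chi_i$. Take embeddings $\iota_i\colon\Omega_i\to\mathbb C^{n_i}$ and holomorphic left inverses $\lambda_i$ of the bundle maps $d\iota_i|_{VT}$. Near $S$ put
$$\iota(z,q)=\bigl(\chi_i(q)\iota_i(z)\bigr)_i,\qquad \lambda_{z,q}(w)=\sum_i\chi_i(q)\lambda_{i,z}(w_i)\in VT_z.$$
Then $\iota(\cdot,q)$ is injective, and $\lambda\circ d\iota$ is the identity on $VT$. So $\nu=1-d\iota\circ\lambda$ projects $\mathbb C^n$ onto the bundle $\ker\lambda$, which is complementary to $d\iota(VT)$.

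The map
$$(z,q,v)\mapsto(h(z),\iota(z,q)+v,q),\qquad v\in\ker\lambda_{z,q},$$
is injective on the zero section over $S$, and for fixed $q$ its differential there is invertible. It is therefore invertible near that compact set. Let $\pi$ be the $z$-component of the inverse, and set $\theta(z,w)=\iota(z)+\nu_z(w-\iota(z))$. Since $\pi(w)=z$ means that $w-\iota(z)$ is a small vector in $\ker\lambda_z$, the identities (2.1) follow. ♠

We now fix the interpolation data. Let $\mathcal I$ be the ideal sheaf of $X_0$. A $Q$-section $a$ and an ideal sheaf $\mathcal J$ are given in one of two ways:

(I) $\mathcal J=\mathcal I$, and $a$ is holomorphic on $X_0$;

(II) $\mathcal J=\mathcal I^{k+1}$, and $a$ is holomorphic near $X_0\times Q$.

In either case, composing $a$ with a holomorphic function gives a section of $\mathcal O/\mathcal J$ which depends continuously on $q$. For a holomorphic section $F$ we write $F\equiv a$ if, at each point of $X_0\times Q$ in its domain, $F=a$ and their components in a chart of $Z$ have the same class in $\mathcal O/\mathcal J$. The relation $F\equiv F'$ is defined likewise. It is preserved by composition with holomorphic maps and by locally uniform limits. In case (II) it implies equality of $k$-jets along $X_0$.

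Suppose that the graph of a section $f$ over a compact set $A$ has a tube. If a section $F$, defined near $A$, is close enough to $f$ on $A$, then the *segment*
$$[f,F]_t=\pi\bigl((1-t)\,\iota f+t\,\iota F\bigr),\qquad 0\le t\le1,$$
is a homotopy from $f$ to $F$ near $A$. It is stationary where $f=F$. It is holomorphic and $\equiv a$ wherever both $f$ and $F$ are. It tends to $f$ uniformly on $A$ when $F$ does.

The last lemma of this section is a variant of the local extension theorems in [FP3] and [Fo1]. For the use of (M) compare [Fo2], sect. 2.8.

**2.3 Lemma.** *Let $A\subset X\times Q$ be holomorphically convex, $Q_0\subset Q$ closed, and $f$ a $Q$-section with $f=a$ on $X_0\times Q$. Assume that*

(i) *each slice $A_q$ contains a compact $\mathcal O(X)$-convex set $K_q$, near which $f_q$ is holomorphic and $\equiv a_q$, such that $A_q\setminus(K_q\cup X_0)$ has at most one point;*

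(ii) *the restriction of $f$ to $X\times Q_0$ is holomorphic and $\equiv a$ near $A\cap(X\times Q_0)$.*

*Then the graph of $f$ over $A$ has a tube, and $f$ is a uniform limit on $A$ of sections $F$, holomorphic near $A$, with $F\equiv a$ and with $F=f$ for $q\in Q_0$.*

*Proof.* The tube exists by lemmas 2.1 and 2.2, the extra point being added to the subvariety $X_0$. Put $u=\iota f$, and let $\bar u_q$ be the class of $\iota a_q$ modulo $\mathcal J$. It suffices to approximate $u$ on $A$ by a map $v$, holomorphic near $A$, which has class $\bar u$ and equals $u$ for $q\in Q_0$; then $F=\pi(v)$ will do. By patching in $q$ we need only find $v$ for $q$ near a given $q_0$.

Choose a Stein neighborhood $W$ of $A_{q_0}$ and a compact neighborhood $Q'$ of $q_0$ such that $u$ is defined on $W\times Q'$. The map $\rho\colon\mathcal O(W)^n\to\Gamma(W,\mathcal O/\mathcal J)^n$ is onto by theorem B. Let $\sigma$ be a right inverse as in (M). We define a continuous family $e_q\in\mathcal O(W)^n$, $q\in Q'$, as follows.

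If $q_0\in Q_0$, we may assume by (ii) that $u_q\in\mathcal O(W)^n$ and $\rho u_q=\bar u_q$ for $q\in Q'\cap Q_0$. Let $e_q$ be a continuous extension of this family to $Q'$.

If $q_0\notin Q_0$, we may assume $Q'\cap Q_0=\emptyset$. The map $u_{q_0}-\sigma(\bar u_{q_0})$ vanishes on $X_0\cap W$ and is a section of $\mathcal J^n$ near $K_{q_0}$. Near the extra point of $A_{q_0}$, if there is one, replace it by its value at that point. The union of $K_{q_0}$ and this point is holomorphically convex, so by Oka–Weil we can approximate on it by some $b\in\Gamma(W,\mathcal J)^n$. Put $e_q=\sigma(\bar u_{q_0})+b$ for all $q$.

In both cases $\rho e_{q_0}=\bar u_{q_0}$, and $e_{q_0}$ is as close as we wish to $u_{q_0}$ on $A_{q_0}$. The family
$$v_q=e_q+\sigma(\bar u_q-\rho e_q)$$
has class $\bar u_q$ and equals $u_q$ for $q\in Q'\cap Q_0$. Since $v_{q_0}=e_{q_0}$, it is close to $u_q$ on $A_q$ for $q$ near $q_0$. ♠

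## 3. Homotopy approximation by means of a spray.

This section contains the only use of sprays. The statement and the method are Gromov's ([Gro]; see also [FP1], sect. 4).

**3.1 Lemma.** *Let $C\subset B\subset X\times Q$ be holomorphically convex, and suppose that there is a spray over an open set containing the projection of $B$ to $X$. Let $F_t$, $t\in[0,1]$, be a homotopy of holomorphic sections near $C$ such that $F_0$ extends holomorphically to a neighborhood of $B$. Then there is a neighborhood of $C$ on which $F_1$ is a uniform limit of sections holomorphic near $B$.*

*Proof.* Enlarging $C$ and $B$ slightly, we need only approximate on $C$. Shrinking $Z$, we may assume that the spray $(E,s)$ is defined on all of $Z$.

First let $G$ be any holomorphic section near $B$. We claim that a holomorphic section $\eta$ of $G^*E$ near $C$ can be approximated on $C$ by holomorphic sections of $G^*E$ near $B$. Fix $q_0$. By lemma 2.1 there are holomorphic sections $e_1,\dots,e_m$ spanning $E$ over a Stein neighborhood of $G_{q_0}(B_{q_0})$. Near $C_{q_0}$ write $\eta_{q_0}=\sum c_j\,(e_j\circ G_{q_0})$ with holomorphic $c_j$, and approximate each $c_j$ on $C_{q_0}$ by $\tilde c_j\in\mathcal O(X)$. Then $\sum\tilde c_j(x)e_j(G(x,q))$ solves the problem for $q$ near $q_0$. Patching in $q$ proves the claim.

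Now let $S\subset Z\times Q\times[0,1]$ be the graph of the homotopy over $C\times[0,1]$. By lemma 2.1, theorem B and patching in $(q,t)$, the surjection $ds\colon E\to VT$ has a holomorphic right inverse $\varrho_{z,q,t}$ near $S$. The map
$$VT_z\ni v\mapsto\bigl(z,s(\varrho_{z,q,t}v)\bigr)\in Z\times_XZ$$
has an invertible differential along the zero section. Inverting it gives a number $\delta>0$ and a holomorphic map
$$\xi(z,z',q,t)\in E_z,\qquad s(\xi(z,z',q,t))=z',$$
whose domain contains all points for which $z,z'\in Z_x$ are within $\delta$ of $F_t(x,q)$, where $(x,q)\in C$.

Divide $[0,1]$ into steps $[t,t']$ with $d(F_t,F_{t'})<\delta$ on $C$. Suppose that $G$ is holomorphic near $B$ and within $\delta$ of $F_t$ on $C$. Then $\eta=\xi(G,F_{t'},q,t)$ is a holomorphic section of $G^*E$ near $C$, and $s(\eta)=F_{t'}$. With $\eta'$ given by the claim, $s(\eta')$ is holomorphic near $B$ and as close as we wish to $F_{t'}$ on $C$. Starting from $G=F_0$, we reach $t=1$ in finitely many steps. ♠

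## 4. Attaching lemma for a cut.

We only need to glue across a level set of one function.

**Definition 3.** Let $D\subset X\times Q$ be holomorphically convex and let $\ell\colon X\times Q\to\mathbb C\setminus\{0\}$ be holomorphic. The sets
$$A=D\cap\{|\ell|\le1\},\qquad B=D\cap\{|\ell|\ge1\}$$
form a *cut* of $D$. We write $C=A\cap B$. All three sets are holomorphically convex.

The next lemma plays the part of the model gluing lemmas of [Gro], [FP1] and [FP3]. Its fixed point equation appears in the same form in [ADG], sect. 2, where it is credited to [OAI]. Following Oka's device of passing to higher dimension, we make $\ell$ an independent variable. The linear splitting is then just the Laurent expansion.

**4.1 Lemma.** *Given a cut, an open set $O\supset C$ and numbers $0<\epsilon<r/4$, there is a $\delta>0$ with the following property. For every holomorphic map $c\colon O\times\mathbb B_r\to\mathbb C^n$ with $|c|<\delta$ there are holomorphic maps $\alpha$ near $A$ and $\beta$ near $B$, with $|\alpha|,|\beta|\le\epsilon$, such that*
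$$\alpha=\beta+c(\cdot,\beta)\quad\text{near }C.$$

*Proof.* Put $R_j=\{\omega\in\mathbb C:\kappa^{-j}<|\omega|<\kappa^j\}$, with $\kappa>1$ so close to $1$ that $D\cap\ell^{-1}(\overline R_3)\subset O$. We first find an open set $O'\supset D$, independent of $c$, and a holomorphic map $\hat c\colon O'\times R_1\times\mathbb B_{r/2}\to\mathbb C^n$ such that
$$\hat c(x,q,\ell(x,q),\zeta)=c(x,q,\zeta)\quad\text{whenever }\ell(x,q)\in R_1, \tag{4.1}$$
and such that $\sup|\hat c|\to0$ as $\sup|c|\to0$.

By patching in $q$ it is enough to do this for $q$ near a given $q_0$. Put $\ell_0=\ell(\cdot,q_0)$. Choose a Stein neighborhood $W$ of $D_{q_0}$ and a neighborhood $Q'$ of $q_0$ such that $W_0\times Q'\subset O$, where $W_0=W\cap\ell_0^{-1}(R_3)$. The graph of $\ell_0$ identifies $W_0$ with a closed submanifold of $W\times R_3$. Hence the restriction map
$$\mathcal O(W\times R_3\times\mathbb B_r)^n\to\mathcal O(W_0\times\mathbb B_r)^n$$
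is onto, and it has a right inverse $\sigma$ as in (M). Take an open set $W'$ with $D_{q_0}\subset W'\Subset W$, and shrink $Q'$ so that $\ell_0/\ell\in R_1$ on $W'\times Q'$. For $(x,q)\in W'\times Q'$ set
$$\hat c(x,q,\omega,\zeta)=(\sigma c_q)\bigl(x,\ \omega\,\ell_0(x)/\ell(x,q),\ \zeta\bigr).$$
This satisfies (4.1). It involves $\sigma c_q$ only on the fixed compact set $\overline{W'}\times\overline R_2\times\overline{\mathbb B}_{r/2}$, so it is small when $c$ is.

Now let $H$ be the Banach space of bounded holomorphic maps $O'\times R_1\to\mathbb C^n$. The Laurent expansion in $\omega$ splits $\varphi\in H$ as $\varphi^+-\varphi^-$. Here $\varphi^+$ is holomorphic for $|\omega|<\kappa$, while $\varphi^-$ is holomorphic for $|\omega|>1/\kappa$ and vanishes at infinity. The Cauchy integrals bound $\varphi^+$ on $|\omega|\le1$ and $\varphi^-$ on $|\omega|\ge1$, and the identity $\varphi=\varphi^+-\varphi^-$ bounds them elsewhere. Thus $\sup|\varphi^\pm|\le M\|\varphi\|$, with $M$ depending only on $\kappa$.

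Choose $\delta$ so that $\sup|\hat c|\le\epsilon/M$. The map $\varphi\mapsto\hat c(\cdot,\varphi^-)$ then takes the ball $\|\varphi\|\le\epsilon/M$ to itself. By the Cauchy estimate in $\zeta$, its Lipschitz constant is at most $4\epsilon/r<1$. Its fixed point satisfies $\varphi^+=\varphi^-+\hat c(\cdot,\varphi^-)$. Substituting $\omega=\ell(x,q)$ in $\varphi^+$ and $\varphi^-$ gives $\alpha$ and $\beta$. ♠

In the next result interpolation is obtained, as in theorem 5.2 of [FP3], by multiplying the perturbation by a function that vanishes on $X_0$.

**4.2 Proposition.** *Let $(A,B)$ be a cut of $D$, with a spray over an open set containing the projection of $B$ to $X$. Let $g$ be a holomorphic function on $X\times Q$ without zeros on $B$, such that $g_q\in\Gamma(X,\mathcal J)$ for all $q$ and $g_q=0$ for $q$ in a set $Q_0\subset Q$. Let $F$ be a holomorphic section near $A$. Suppose that near $C$ it is homotopic, through holomorphic sections, to one that extends holomorphically to a neighborhood of $B$.*

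*Then $F$ is a uniform limit on $A$ of sections $F'$, holomorphic near $D$, such that near $A$ we have $F'\equiv F$, and $F'=F$ for $q\in Q_0$.*

*Proof.* Take a tube around the graph of $F$ over $A$ (lemmas 2.1 and 2.2), and put
$$\hat F(\cdot,\zeta)=\pi(\iota F+g\zeta),\qquad\zeta\in\mathbb C^n.$$
Fix $r>0$ so small that $\hat F$ is holomorphic near $A\times\overline{\mathbb B}_r$ and that (2.1) holds near the corresponding points $(z,w)=(\hat F,\iota F+g\zeta)$.

Near $C\times\overline{\mathbb B}_r$ the section $\hat F$ is homotopic to $F$ through $\hat F(\cdot,t\zeta)$, and hence to a section holomorphic near $B\times\overline{\mathbb B}_r$. Apply lemma 3.1 to the submersion $Z\times\mathbb C^n\to X\times\mathbb C^n$, with the pulled back spray. We get a neighborhood $O$ of $C$ and sections $G$, holomorphic near $B\times\overline{\mathbb B}_r$, which approximate $\hat F$ on $O\times\mathbb B_r$ as closely as we wish.

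Shrink $O$ once and for all, so that $|g|$ is bounded below on it and the points $(\hat F,\iota F+g\zeta)$ stay in a compact set near which (2.1) holds. Define $c$ on $O\times\mathbb B_r$ by
$$\iota F+g\,(\zeta+c)=\theta(G,\ \iota F+g\zeta).$$
By the third identity in (2.1), $c\to0$ uniformly as $G\to\hat F$. By the second, $\hat F(\cdot,\zeta+c)=G(\cdot,\zeta)$.

Lemma 4.1 now gives arbitrarily small $\alpha$ and $\beta$ with $\hat F(\cdot,\alpha)=G(\cdot,\beta)$ near $C$. The two sides together define a holomorphic section $F'$ near $D$. Near $A$ it equals $\pi(\iota F+g\alpha)$, which has the stated properties. ♠

## 5. Approximation of sections given near the diagonal.

We begin with an elementary form of the bumping method of Henkin and Leiterer [HL]. Similar cuts by half-spaces, due to Forstnerič, are used in [Kus], sect. 3.

**5.1 Lemma.** *Given $\rho_0\ge2$ and $\eta>0$, there are compact convex sets*
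$$\overline{\mathbb B}_1\subset\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma_m=\overline{\mathbb B}_{\rho_0}\subset\mathbb C^\nu,\qquad\Gamma_0\subset\overline{\mathbb B}_2,$$
*and complex affine functions $\lambda_j$ such that $\Gamma_{j-1}=\Gamma_j\cap\{\operatorname{Re}\lambda_j\le0\}$, and each cap $\Gamma_j\cap\{\operatorname{Re}\lambda_j\ge0\}$ misses $\overline{\mathbb B}_1$ and has diameter less than $\eta$.*

*Proof.* Fix $0<\delta<1/2$ with $4\sqrt{\rho_0\delta}<\eta$. Given a compact convex set in $\overline{\mathbb B}_\rho$, where $2\le\rho\le\rho_0$, intersect it successively with the half-spaces $\operatorname{Re}\langle w,e\rangle\le\rho-2\delta$, for $e$ in a finite set of unit vectors. Each cap removed misses $\overline{\mathbb B}_1$ and has diameter at most $4\sqrt{\rho\delta}$. If the vectors $e$ are dense enough, what remains lies in $\overline{\mathbb B}_{\rho-\delta}$. Start with $\overline{\mathbb B}_{\rho_0}$, repeat until the radius is at most $2$, and number the sets backwards. ♠

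From now on $X$ is a closed submanifold of $\mathbb C^N$. In the following theorem $y$ is a parameter, so sections need only be continuous in $y$.

**5.2 Theorem.** *Let $K\subset L$ be compact $\mathcal O(X)$-convex sets with $X_0\cap L\subset K$, and suppose that there is a spray over a neighborhood of each point of $L\setminus K$. Let $P_0\subset P$ be compact Hausdorff spaces, $Y\subset\mathbb C^N$ a closed ball containing $L$, and $Q=Y\times P$. Put*
$$\Delta=\{(x,y,p)\in L\times Q:\ x=y\ \text{ or }\ x\in K\ \text{ or }\ p\in P_0\}.$$
*Every section $F$ holomorphic near $\Delta$ is a uniform limit on $\Delta$ of sections $F'$, holomorphic near $L\times Q$, such that near $\Delta$ we have $F'\equiv F$, and $F'=F$ for $p\in P_0$.*

*Proof.* Let $F$ be holomorphic on the open set $O\supset\Delta$. By compactness there are open sets $U_1\supset K$ and $P_1\supset P_0$ and a number $r>0$ such that a point $(x,y,p)\in L\times Q$ lies in $O$ whenever $|x-y|\le r$ or $x\in U_1$ or $p\in P_1$.

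Choose a continuous $\tau\colon P\to[0,1]$ which is $0$ on $P_0$ and $1$ outside $P_1$, and choose $\mu>0$ with $\mu|x|<1/2$ on $L$. Taking high powers of functions that separate the points of $L\setminus U_1$ from $K$, we find a holomorphic map $\psi$ from $X$ to a Euclidean space with
$$|\psi|\operatorname{diam}Y<1/2\ \text{ on }K,\qquad|\psi|>2/r\ \text{ on }L\setminus U_1.$$
Define
$$\Phi(x,y,p)=\bigl(\mu x,\ \tau(p)\,\psi(x)\otimes(x-y)\bigr)\in\mathbb C^\nu.$$
This map is *holomorphic in $x$ and affine in $y$*. Since $|\psi(x)\otimes(x-y)|=|\psi(x)|\,|x-y|$, we have, within $L\times Q$,
$$\Delta\subset\{|\Phi|<1\},\qquad\{|\Phi|\le2\}\subset O.$$

Let $T$ be the projection to $X$ of $(L\times Q)\cap\{|\Phi|\ge1\}$. It is a compact subset of $L\setminus K$, so it misses $X_0$. By theorem A and compactness there is an $\eta>0$ such that

(a) every subset of $T$ of diameter less than $\eta$ lies in an open set over which there is a spray and on which some $g\in\Gamma(X,\mathcal J)$ has no zeros;

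(b) $|\Phi(x,y,p)|<1$ whenever $(x,y,p)\in L\times Q$ and $|x-y|<\eta$.

Apply lemma 5.1 with $\rho_0\ge\max_{L\times Q}|\Phi|$ and with caps of diameter less than $\mu\eta$. The sets
$$D_j=(L\times Q)\cap\Phi^{-1}(\Gamma_j)$$
are holomorphically convex, because $\Gamma_j$ is convex and $\Phi$ is holomorphic in $x$. They are convex in $y$ for fixed $(x,p)$, because $\Phi$ is affine in $y$. Moreover $\Delta\subset D_0\subset O$ and $D_m=L\times Q$. It therefore suffices to pass from a section holomorphic near $D_{j-1}$, again called $F$, to one holomorphic near $D_j$, with approximation on $D_{j-1}$ and with the two side conditions.

The function $\ell=\exp(\lambda_j\circ\Phi)$ cuts $D_j$ into $A=D_{j-1}$ and a set $B$, which we may assume nonempty. On $B$ we have $|\Phi|>1$, and hence $\tau>0$. The projection $B'$ of $B$ to $X$ lies in $T$. Its diameter is less than $\eta$, since $\mu x$ is a component of $\Phi$. So (a) provides a spray over a neighborhood of $B'$, and a function $\tau(p)g(x)$ as required in proposition 4.2, with $Q_0=Y\times P_0$.

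It remains to supply the homotopy. Pick $b\in B'\subset Y$ and put
$$F_t(x,y,p)=F\bigl(x,\ (1-t)b+ty,\ p\bigr).$$
If $(x,y,p)\in B$, then $|x-b|<\eta$, so $(x,b,p)\in D_0\subset A$ by (b). Hence $F_0$ is holomorphic near $B$. If $(x,y,p)\in C=A\cap B$, then $A$ contains both $(x,b,p)$ and $(x,y,p)$, and hence the segment between them. So $F_t$ is a homotopy of holomorphic sections near $C$ which ends at $F_1=F$. Proposition 4.2 completes the step. ♠

## 6. Proof of theorem 1.1.

We work in case (I) of sect. 2 for assertions (i)–(iii), and in case (II) when (iv) is wanted as well. Call a $P$-section $f$ *admissible* for a compact set $L\subset X$ if

- $f=a$ on $(X_0\times P)\cup(X\times P_0)$, and
- $f$ is holomorphic and $\equiv a$ near $L\times P$.

The same term applies to homotopies, with one neighborhood for all $t$. The main step is the following.

**6.1 Proposition.** *Let $K$ and $L$ be compact $\mathcal O(X)$-convex sets with $K\subset\operatorname{Int}L$, and suppose that there is a spray over a neighborhood of each point of $X\setminus(K\cup X_0)$. If $f$ is admissible for $K$, there is a homotopy $f_t$ with $f_0=f$ which is admissible for $K$, is as close as we wish to $f$ on $K\times P$, and ends at a section admissible for $L$.*

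*Proof.* Choose a compact $\mathcal O(X)$-convex neighborhood $K'\subset L$ of $K$ for which $f$ is still admissible, and put $K''=K'\cup(X_0\cap L)$. Let $Y$ be a closed ball centered at $0$ with $L\subset\operatorname{Int}Y$. Form $Q$ and $\Delta$ as in theorem 5.2 for the pair $K''\subset L$, put $Q_0=Y\times P_0$, and regard $f$ and $a$ as $Q$-sections independent of $y$.

The slice of $\Delta$ at $(y,p)$ is $L$ if $p\in P_0$. Otherwise it is $K''$ together with at most one point. So lemma 2.3 applies to $f$ on $\Delta$, with $K_q=L$ in the first case and $K_q=K'$ in the second.

That lemma, followed by theorem 5.2, gives a section $F$ which is holomorphic near $L\times Q$ and as close as we wish to $f$ on $\Delta$. Near $\Delta$ we have $F\equiv a$, and $F=a$ for $p\in P_0$. These two conditions concern only the closed set where $x\in X_0$ or $p\in P_0$, and this set meets $L\times Q$ inside $\Delta$. They therefore hold near all of $L\times Q$.

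Let $\chi\colon X\to[0,1]$ be continuous, equal to $0$ near $K$ and to $1$ outside $K'$, and put $\phi(x)=\chi(x)x$. Then $(x,\phi(x),p)\in\Delta$ for all $x\in L$ and $p\in P$. For $x$ in a small neighborhood $W$ of $L$ we can thus define
$$H_t(x,p)=\begin{cases}[f,F]_{2t}\,(x,\phi(x),p),&0\le t\le\tfrac12,\\[2pt] F\bigl(x,(2-2t)\phi(x),p\bigr),&\tfrac12\le t\le1.\end{cases}$$
This homotopy starts at $f$ and ends at $F(x,0,p)$, which is holomorphic and $\equiv a$ on $W$. It equals $a$ when $x\in X_0$ or $p\in P_0$. Since $\phi=0$ near $K$, it is holomorphic and $\equiv a$ there, and it is close to $f$ on $K\times P$.

Finally take a continuous $\chi'\colon X\to[0,1]$, supported in $W$ and equal to $1$ near $L$. Set $f_t(x,p)=H_{t\chi'(x)}(x,p)$ for $x\in W$, and $f_t=f$ elsewhere. ♠

*Proof of theorem 1.1.* Exhaust $X$ by compact $\mathcal O(X)$-convex sets $K_j$, $j\ge0$, with $K\subset\operatorname{Int}K_0$, $K_0\subset U$ and $K_j\subset\operatorname{Int}K_{j+1}$. The section $f^0=a$ is admissible for $K_0$. Proposition 6.1 gives, inductively, sections $f^j$ admissible for $K_j$, and homotopies from $f^j$ to $f^{j+1}$ which are admissible for $K_j$ and within $2^{-j-2}\epsilon$ of $f^j$ on $K_j\times P$.

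Run the $j$-th homotopy on the interval $[1-2^{-j},1-2^{-j-1}]$. Since $d$ is complete, the resulting $f_t$ converges as $t\to1$, uniformly on compact sets, to a holomorphic $P$-section $f_1\equiv a$. This proves (i)–(iii), with $U'=\operatorname{Int}K_0$ and with $\epsilon/2$ in place of $\epsilon$.

For (iv) we must also make the homotopy holomorphic near $X_0$ without moving its ends. Regard it as a $Q$-section $H^0$, where now
$$Q=P\times[0,1],\qquad Q_0=(P\times\{0,1\})\cup(P_0\times[0,1]).$$
For $q\in Q_0$ it is already holomorphic and $\equiv a$ on $V$. Put $M_0=K$. Suppose that we have a compact $\mathcal O(X)$-convex set $M_j\subset V\cap\operatorname{Int}K_j$ and a $Q$-section $H^j$ which equals $H^0$ on $(X_0\times Q)\cup(X\times Q_0)$ and is holomorphic and $\equiv a$ near $M_j\times Q$.

Apply lemma 2.3 to $H^j$ on $M_j'\times Q$, where $M_j'=M_j\cup(X_0\cap K_j)\subset V$, and call the approximating section $F$. Put $H^{j+1}=[H^j,F]_{\chi(x)}$, where the cutoff function $\chi$ equals $1$ near $M_j'$. If the approximation is close and the support of $\chi$ is a small enough neighborhood of $M_j'$, then $d(H^{j+1},H^j)<2^{-j-2}\epsilon$ on $X\times Q$. The induction continues with a small compact $\mathcal O(X)$-convex neighborhood $M_{j+1}$ of $M_j'$.

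The uniform limit of the $H^j$ is a homotopy from $a$ to $f_1$ which satisfies (ii) and is within $\epsilon$ of $a$ on $K\times P$. It is holomorphic and $\equiv a$ on the open set $V'=\bigcup_j\operatorname{Int}M_j\supset K\cup X_0$. Thus (i)–(iv) hold, with $U'=U\cap V'$. ♠
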